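\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CC{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\ve{\varepsilon}
\def\vp{\varphi}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The Jacobian of a proper pseudo-holomorphic map]{The Jacobian of a proper pseudo-holomorphic map:\\ a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blanc-Centi's theorem that the Jacobian of a proper pseudo-holomorphic map between strictly pseudoconvex regions of the same dimension stays away from zero near the boundary. The defining functions are only $\CC^2$, and the structures only $\CC^1$ up to the boundary. The main step shows, with one explicit barrier, that the quotient of the defining functions is continuous up to the boundary. The tools are the second derivative test and the interior Schauder estimate. As a consequence, we recover the smooth extension of the map in the smooth case.
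\end{abstract}

\maketitle

\section{Introduction}
By Fefferman's theorem \cite{Fe}, a biholomorphism between smoothly bounded strictly pseudoconvex domains of $\C^n$ is smooth up to the boundary. For a proper map, one must also deal with critical points. Pinchuk \cite{Pi} proved by his scaling method that there are none when $n\ge2$. The history of these questions is told in \cite{Fo,PSS}.

Fefferman's theorem was carried over to almost complex manifolds by Coupet, Gaussier and Sukhov \cite{CGS,GS2}. Proper maps were treated by Blanc-Centi \cite{BC}, whose setting we keep. A {\em strictly pseudoconvex region} $(D,J)$ is a relatively compact domain $D=\{\rho<0\}$ in a smooth manifold, with an almost complex structure $J$ which is $\CC^1$ on $\overline D$ and smooth in $D$, where the defining function $\rho$ is $\CC^2$ and strictly $J$-plurisubharmonic on $\overline D$. The region is {\em of class $\CC^r$} if $\rho$ and $J$ are. Our purpose is to give a simple proof of the central result of \cite{BC}, its Theorem 1.

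\begin{theo}\label{th:jac}
Let $F:(D,J)\to(D',J')$ be a proper pseudo-holomorphic map between strictly pseudoconvex regions of the same dimension $2n$. There is a constant $C$ such that $1/C\le|\mathrm{Jac}\,F|\le C$ outside a compact subset of $D$.
\end{theo}

The Jacobian is computed with any continuous volume forms on the closures. In $\C^n$, $n\ge2$, the statement contains Pinchuk's theorem, since the zero set of a holomorphic function cannot be compact and non-empty.

The proof in \cite{BC}, which is the only one we know of, first compares the distances to the two boundaries. This uses Federer's version of Sard's theorem, degree theory and a removable singularity theorem. It then rescales the domains, the structures and the map, extracts a limit map between model domains, and studies the fibres of that limit with pseudo-holomorphic discs.

We need none of these tools. We study instead the single function
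$$\lambda=\frac{\rho'\circ F}{\rho}.$$
If $g$ and $g'$ are the Levi forms of $-\log(-\rho)$ and $-\log(-\rho')$, the Levi form of $\log\lambda$ is $g-F^*g'$. We show that {\em $\lambda$ extends to a positive continuous function on $\overline D$}. Near the boundary, $\log\lambda$ is then almost constant on $g$-balls of fixed radius, so that $F^*g'$ cannot be much smaller than $g$. This is the theorem. The continuity of $\lambda$ holds because $\rho'\circ F$ can be compared with barriers from below as well as from above. The comparison from below is the one place where critical points have to be considered, and it only uses the fact that a square matrix is either onto or has a kernel.

Several ideas are borrowed. The comparison from below is an infinitesimal substitute for the classical function $q\mapsto\max_{F^{-1}(q)}\rho$ of \cite{Ra,BC}. The dichotomy giving the continuity of $\lambda$ is modelled on Caffarelli's proof of Krylov's boundary estimate for uniformly elliptic equations \cite[Theorem 9.31]{GT}. Degenerate elliptic equations were applied to mapping problems in $\C^n$ in \cite{KL}, following a program of Kerzman, Kohn and Nirenberg. Our anisotropic charts are those of \cite{Pi,GS2}, but we never pass to a limit in them. The upper bound for $dF$ is essentially known \cite{GS1,CGS}. We prove it under the present regularity by Sibony's method \cite{Si}, with a function due to Chirka (see \cite{IR}).

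Theorem \ref{th:jac} reduces the boundary regularity of $F$ to the reflection principle in wedges, as in \cite{CGS,GS2,BC}. Quoting that principle, we obtain:

\begin{cor}\label{cor:ext}
The map $F$ is H\"older $1/2$-continuous on $\overline D$. If the regions are of class $\CC^r$ and $\CC^{r'}$, where $r,r'>2$ are not integers, then $F\in\CC^s(\overline D)$ for $s=\min(r-2,r'-1)$. In particular, if both regions are smooth, then $F$ is smooth on $\overline D$.
\end{cor}

We make no claim that this exponent is optimal, and we do not reprove the finer statements of \cite{BC} on finite regularity. The larger exponent in Theorem 2 of the arXiv version of \cite{BC} cannot hold in general: see Remark \ref{rem:ex}.

Section 2 sets up the Levi form and the charts. Section 3 contains the comparison principle and the first estimates. The continuity of $\lambda$ is proved in Section 4, and Theorem \ref{th:jac} and Corollary \ref{cor:ext} in Section 5.

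\section{Preliminaries}
Objects attached to $D'$ carry a prime. Unless otherwise stated, $c$ and $C$ are positive constants depending only on the regions and on $F$, and $X\asymp Y$ means $cY\le X\le CY$. By elliptic regularity, $F$ is smooth in $D$.

\subsection{The Levi form}
The tangent spaces are complex vector spaces by means of $J$. For a real $\CC^2$ function $f$, put
$$\partial f(v)=df(v)-i\,df(Jv),\qquad \LL f(v)=-d(df\circ J)(v,Jv).$$
The form $\partial f$ is $\C$-linear, and the Levi form $\LL f$ is Hermitian. If $\nabla$ denotes differentiation in a chart, then
\begin{equation}\label{eq:levi}
\LL f(v)=\nabla^2f(v,v)+\nabla^2f(Jv,Jv)+df\big((\nabla_{Jv}J)v-(\nabla_vJ)Jv\big).
\end{equation}
Hence {\em $\LL f\le0$ at a local maximum of $f$}. This is the only maximum principle we use. The definition also gives, for $h$ a function of one variable,
$$\LL(h\circ f)=h'(f)\,\LL f+h''(f)\,|\partial f|^2,$$
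and $\LL(f\circ F)(v)=\LL f(dF\,v)$ for $f$ defined on $D'$.

We measure tangent vectors by $|v|^2=\LL\rho(v)$. For $t>0$ and $\vp=-\log(-\rho)$, set
$$g_t(v)=\frac{|v|^2}{t}+\frac{|\partial\rho(v)|^2}{t^2},\qquad
g(v)=\LL\vp(v)=\frac{|v|^2}{|\rho|}+\frac{|\partial\rho(v)|^2}{\rho^2}.$$
Note that $|d\vp|^2\le g$.

\subsection{Adapted charts}
Let $p\in\overline D$ be near $\partial D$. Compose a chart from a fixed finite atlas with an affine map, to get coordinates $z=(z_1,\hat z)\in\C\times\C^{n-1}$ centered at $p$ as follows: at $p$, we have $dz_1=\partial\rho$, and $d\hat z$ is the orthogonal projection onto $\ker\partial\rho$, read in a unitary basis. These affine maps and their inverses are uniformly bounded, and $J(p)$ is the standard structure $J_{st}$. For small $t>0$, the {\em chart of center $p$ and scale $t$} is
$$\zeta=(\zeta_1,\hat\zeta)=(z_1/t,\ \hat z/\sqrt t).$$
We write $\|v\|=|d\zeta(v)|$, and $\LL_{st}$ for the Levi form of $J_{st}$ in this chart.

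\begin{lm}\label{lm:chart}
Uniformly in $p$ and $t$, we have on $\{|\zeta|\le2\}$
\begin{equation}\label{eq:taylor}
\left|\frac{\rho-\rho(p)}{t}-\Re\zeta_1\right|\le C\big(t|\zeta_1|^2+|\hat\zeta|^2\big).
\end{equation}
On $\overline D\cap\{|\zeta|\le2\}$ we have $g_t(v)\asymp\|v\|^2$ and, in the chart $\zeta$, $|\nabla J|\le C$ and
\begin{equation}\label{eq:error}
|\LL f(v)-\LL_{st}f(v)|\le C\big(|\zeta|\,|\nabla^2f|+|\nabla f|\big)\|v\|^2.
\end{equation}
In particular, a fixed smooth function $f$ of $\zeta$ satisfies $|\LL f|+|\partial f|^2\le C_f\,g_t$.
\end{lm}

\begin{proof}
Inequality \eqref{eq:taylor} is Taylor's formula. Since $|z|\le\sqrt t\,|\zeta|$, we have $|\partial\rho(v)-dz_1(v)|\le C\sqrt t\,|v|$. Thus $g_t(v)\asymp|v|^2/t+|dz_1(v)|^2/t^2\asymp\|v\|^2$.

Write $z=\Lambda\zeta$, so that $|\Lambda|\le\sqrt t$ and $|\Lambda^{-1}|=1/t$. If $J(z)$ is the matrix of the structure in the chart $z$, its matrix in the chart $\zeta$ is $\Lambda^{-1}J(\Lambda\zeta)\Lambda$. As $|\Lambda^{-1}|\,|\Lambda|^2\le1$, the latter has bounded derivatives and differs from $J_{st}$ by at most $C|\zeta|$. Now \eqref{eq:error} follows from \eqref{eq:levi}.
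\end{proof}

When $p\in D$, we always take $t=|\rho(p)|$, and we set $B_p=\{|\zeta|<r_0\}$. By \eqref{eq:taylor}, if the constant $r_0$ is small, then $t/2\le-\rho\le2t$ on $\overline{B_p}$. Thus $\overline{B_p}\subset D$, and $g(v)\asymp\|v\|^2$ on $\overline{B_p}$.

\begin{lm}\label{lm:log}
Let $\ell_\pm=\log|\zeta|\pm L|\zeta|$. If $r_0$ is small and $L$ is large, independently of $p$, then on $B_p\setminus\{p\}$ we have $\LL\ell_+\ge0$, while $\LL\ell_-$ is negative on the radial vector.
\end{lm}

\begin{proof}
The form $\LL_{st}\log|\zeta|$ is non-negative and vanishes on the radial vector. By \eqref{eq:error}, it differs from $\LL\log|\zeta|$ by at most $C\|v\|^2/|\zeta|$. Moreover $\LL_{st}|\zeta|\ge\|v\|^2/|\zeta|$, so \eqref{eq:error} gives $\LL|\zeta|\ge\|v\|^2/(2|\zeta|)$ for small $r_0$. Take $L>2C$.
\end{proof}

\section{First estimates}
\subsection{Comparison of the boundary distances}
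Let $u=\rho'\circ F$, so that $\lambda=u/\rho$. As $F$ is proper, $u$ extends continuously by $0$ to $\partial D$.

At each point near $\partial D$ there is a vector $\nu$ with $|\nu|=1$ and $|\partial\rho(\nu)|\ge c_0>0$. Hence, if $A$ is large, then at each point where $2A|\rho|\le1$,
\begin{equation}\label{eq:neg}
\LL(\rho-A\rho^2)(\nu)=1-2A\rho-2A|\partial\rho(\nu)|^2<0.
\end{equation}
Fix an $A$ which works for both $\rho$ and $\rho'$, and put $\tilde u=u-Au^2$. Fix also a collar $U=\{-\delta<\rho<0\}$ on which $2A|\rho|\le1$ and $2A|u|\le1$.

\begin{lm}\label{lm:comp}
Let $\Omega\subset U$ be open and $\psi\in\CC^2(\Omega)\cap\CC^0(\overline\Omega)$.
\begin{enumerate}
\item[(i)] If $\LL\psi$ has a negative direction at each point and $u\le\psi$ on $\partial\Omega$, then $u\le\psi$ in $\Omega$.
\item[(ii)] If $\LL\psi$ is positive definite at each point and $\psi\le\tilde u$ on $\partial\Omega$, then $\psi\le\tilde u$ in $\Omega$.
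\end{enumerate}
\end{lm}

\begin{proof}
(i) Since $\LL u\ge0$, the form $\LL(u-\psi)$ has a positive direction at each point. So $u-\psi$ has no local maximum in $\Omega$.

(ii) At each point of $U$ there is $v\ne0$ with $\LL\tilde u(v)\le0$. Indeed, if $dF$ has a kernel, take $v$ in it. Otherwise $dF$ is onto, because the dimensions are equal, and we take $v$ with $dF\,v=\nu'$ and use \eqref{eq:neg} for $\rho'$. Thus $\LL(\psi-\tilde u)(v)>0$, and $\psi-\tilde u$ has no local maximum in $\Omega$.
\end{proof}

\begin{prop}\label{pr:dist}
We have $\lambda\asymp1$ on $D$.
\end{prop}

\begin{proof}
For small $\ve>0$, the inequalities $\rho/\ve\le\tilde u$ and $u\le\ve(\rho-A\rho^2)$ hold on $\partial U$. By Lemma \ref{lm:comp} and \eqref{eq:neg} they hold in $U$, whence $\rho/\ve\le u\le\ve\rho$ there. The set $D\setminus U$ is compact.
\end{proof}

\subsection{Upper bound for the differential}

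\begin{prop}\label{pr:schwarz}
We have $F^*g'\le Cg$ and $|d\lambda|^2\le Cg$ on $D$.
\end{prop}

\begin{proof}
It suffices to consider $p$ near $\partial D$, so that $q=F(p)$ is near $\partial D'$. Let $\zeta$ and $\zeta'$ be the charts centered at $p$ and $q$. Let $\theta$ be a fixed cut-off function of $\zeta'$, compactly supported in $B'_q$ and equal to $1$ near $q$. Put
$$G=\theta\,\ell'_+-R\sqrt{\rho'/\rho'(q)}\qquad\text{on }D'.$$
The chain rule gives $\LL(-\sqrt{-\rho'})\ge\frac14\sqrt{-\rho'}\,g'$. So the Levi form of $-R\sqrt{\rho'/\rho'(q)}$ is positive on $D'$, and at least $Rg'/8$ on $B'_q$. By Lemmas \ref{lm:chart} and \ref{lm:log}, $\LL(\theta\ell'_+)\ge-Cg'$ on $B'_q\setminus\{q\}$. Hence, for a large $R$ independent of $q$,
$$\LL G\ge0\ \text{ on }D'\setminus\{q\},\qquad G\le C\ \text{ on }D',\qquad \big|G-\log|\zeta'|\big|\le C\ \text{ near }q.$$

For $0<\gamma<1$, the function $G\circ F-\gamma\ell_-$ is continuous from $\overline{B_p}\setminus\{p\}$ to $[-\infty,\infty)$. It tends to $-\infty$ at $p$, because $F$ is differentiable. By Lemma \ref{lm:log}, it has no finite local maximum in $B_p\setminus\{p\}$. It is therefore bounded by its supremum on $\partial B_p$, which is at most $C$. Letting $\gamma\to1$, we get $|\zeta'\circ F|\le C|\zeta|$ near $p$. This gives $F^*g'\le Cg$ at $p$.

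The second inequality follows, since $\log\lambda=\vp-\vp'\circ F$ and $\lambda$ is bounded.
\end{proof}

\section{The barrier method}
\subsection{Construction of the barrier}
The barrier lives on a thin tube around the inner normal at a boundary point. It will carry information on $\lambda$ from the inner end $T_t$ of the tube to a full neighborhood of that point in $D$.

\begin{lm}\label{lm:barrier}
Let $p\in\partial D$ and $m>0$. There is a constant $M$ and, for all small $t>0$, an open set $\Omega_t\subset D$ shrinking to $p$ as $t\to0$ and a function $\beta\in\CC^2(\overline{\Omega_t})$, such that:
\begin{enumerate}
\item[(i)] $0\le\beta\le M|\rho|$, and all points of $D$ close enough to $p$ lie in $\Omega_t$ and satisfy $\beta\ge|\rho|$;
\item[(ii)] $\beta=0$ on $\partial\Omega_t\setminus T_t$, where $T_t\subset D\cap\partial\Omega_t$ is a set on which the oscillation of $\lambda$ is at most $m$;
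\item[(iii)] $\LL\beta(v)\ge|\partial\rho(v)|^2/t-M|v|^2$ on $\Omega_t$.
\end{enumerate}
\end{lm}

\begin{proof}
We use the chart of center $p$ and scale $t$, and write $\xi=(\Im\zeta_1,\hat\zeta)$. Let $\eta>0$ be small and $t\le\eta^2$. By \eqref{eq:taylor},
\begin{equation}\label{eq:flat}
|\rho/t-\Re\zeta_1|\le C\eta^2\le\eta\qquad\text{for }|\zeta|\le2,\ |\xi|\le2\eta.
\end{equation}
On the ball $\{|\zeta-(-1,0)|\le2\eta\}$ we thus have $-\rho\asymp t$, and $|d\lambda(v)|\le C\|v\|$ by Proposition \ref{pr:schwarz}. We fix $\eta$ so small that the oscillation of $\lambda$ on this ball is at most $m$. From now on, constants may depend on $\eta$, but not on $t$.

Choose a smooth function $\chi(\xi)\ge0$, equal to $0$ near $\xi=0$ and to $2$ for $|\xi|\ge\eta$. Define
$$\tau=-\rho/t-\chi(\xi),\qquad\Omega_t=\{|\zeta|<2,\ \rho>-t,\ \tau>0\},\qquad\beta=t\,(e^{K\tau}-1),$$
where $K\ge1$ will be chosen below, and let $M=K^2e^K$.

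On $\overline{\Omega_t}$ we have $0\le\tau\le-\rho/t\le1$, hence $t\tau\le\beta\le e^Kt\tau$. Since $t\tau=-\rho$ near $p$, this gives (i). On $\overline{\Omega_t}$ we also have $|\xi|<\eta$, so $|\zeta|\le1+2\eta<2$ by \eqref{eq:flat}. Therefore $\tau=0$ on $\partial\Omega_t$ outside $T_t=\overline{\Omega_t}\cap\{\rho=-t\}$. By \eqref{eq:flat} again, $T_t$ lies in the ball considered above. This gives (ii).

For (iii), Lemma \ref{lm:chart} shows that $|\LL\tau|+|\partial\tau|^2\le Cg_t$. The vector $e_1=\partial/\partial(\Re z_1)$ satisfies $d\chi(e_1)=0$ and, for small $t$, $d\rho(e_1)\ge1/2$. Hence $|\partial\tau(e_1)|\ge1/(2t)$. Write any vector as $v=\mu e_1+v_0$, with $\mu=\partial\rho(v)/\partial\rho(e_1)\in\C$. Then $\partial\rho(v_0)=0$ and $|v_0|\le C|v|$, so that $|\partial\tau(v_0)|\le C|v|/\sqrt t$. It follows that
$$|\partial\rho(v)|/t\le C|\partial\tau(\mu e_1)|\le C\big(|\partial\tau(v)|+|v|/\sqrt t\big).$$
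We can therefore choose $K$, independently of $t$, such that
$$g_t(v)-\LL\tau(v)\le Cg_t(v)\le K\big(|\partial\tau(v)|^2+|v|^2/t\big).$$
Then
$$\LL\beta(v)=tKe^{K\tau}\big(\LL\tau(v)+K|\partial\tau(v)|^2\big)\ge Ke^{K\tau}\big(tg_t(v)-K|v|^2\big),$$
which implies (iii).
\end{proof}

\subsection{Continuity of the quotient}

\begin{prop}\label{pr:cont}
The function $\lambda$ extends to a positive continuous function on $\overline D$.
\end{prop}

\begin{proof}
Let $a$ and $b$ be the lower and upper limits of $\lambda$ at a point $p\in\partial D$. By Proposition \ref{pr:dist}, $0<a\le b<\infty$, and it suffices to prove that $a=b$. The function $\tilde\lambda=\tilde u/\rho=\lambda(1-Au)$ has the same lower and upper limits at $p$.

Suppose that $m=(b-a)/4>0$. Apply Lemma \ref{lm:barrier}, set $\kappa=m/M$, and consider
$$\psi_1=(a-\kappa/2)\rho-\kappa\beta,\qquad\psi_2=(b+\kappa/2)\rho+\kappa\beta.$$
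We have $0\le\kappa\beta\le m|\rho|$, and by Lemma \ref{lm:barrier}(iii),
$$\LL\psi_1(\nu)\le a+m-\kappa c_0^2/t,\qquad\LL\psi_2(v)\ge(b-m)|v|^2.$$
Thus $\LL\psi_2$ is positive definite. Fix $t$ so small that $\LL\psi_1(\nu)<0$, that $\Omega_t\subset U$, and that
$$\lambda\ge a-\kappa/2,\qquad\tilde\lambda\le b+\kappa/2,\qquad\tilde\lambda\le\lambda+m\qquad\text{on }D\cap\overline{\Omega_t}.$$
Then $u\le\psi_1$ and $\psi_2\le\tilde u$ on $\partial\Omega_t\setminus T_t$, where $\beta$ vanishes. There are two cases.

\noindent\textbullet\ Suppose that $\lambda\ge a+m$ on $T_t$. Then $u\le(a+m)\rho\le\psi_1$ on $T_t$, so $u\le\psi_1$ in $\Omega_t$ by Lemma \ref{lm:comp}(i). Near $p$, where $\beta\ge|\rho|$, this gives $\lambda\ge a+\kappa/2$. This contradicts the definition of $a$.

\noindent\textbullet\ Otherwise $\lambda\le a+2m$ on $T_t$, by the bound on its oscillation, and so $\tilde\lambda\le b-m$ on $T_t$. Then $\psi_2\le(b-m)\rho\le\tilde u$ on $T_t$, so $\psi_2\le\tilde u$ in $\Omega_t$ by Lemma \ref{lm:comp}(ii). Near $p$, this gives $\tilde\lambda\le b-\kappa/2$. This contradicts the definition of $b$.
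\end{proof}

\section{Proofs of the results}
\subsection{Proof of Theorem \ref{th:jac}}
We use the interior Schauder estimate in the following form \cite[Chapter 5]{GM}. Let $f$ be a vector-valued weak solution of $\mathrm{div}(\mathcal A\nabla f)=0$ in a ball, where $\mathcal A$ is of class $\CC^{1/2}$ and $\langle\mathcal AX,X\rangle\ge|X|^2$ for all matrices $X$ of rank one. Then the $\CC^{1/2}$ norm of $\nabla f$ on the concentric ball of half the radius is at most $C\|\nabla f\|_{L^2}$. Here $C$ depends only on the dimensions, the radius and $\|\mathcal A\|_{\CC^{1/2}}$.

For $p$ near $\partial D$, let $F_p=\zeta'\circ F\circ\zeta^{-1}$ be the expression of $F$ in the charts centered at $p$ and $F(p)$.

\begin{lm}\label{lm:schauder}
There is $r_1\in(0,r_0)$ such that $F_p$ maps $\{|\zeta|\le r_1\}$ into $\{|\zeta'|<r_0\}$, and $\nabla F_p$ is bounded in $\CC^{1/2}$ there, uniformly in $p$.
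\end{lm}

\begin{proof}
By Proposition \ref{pr:schwarz}, $|\nabla F_p|\le C$ along each ray from $0$, as long as $|\zeta|<r_0$ and $|F_p|<r_0$. So $|F_p|<r_0$ and $|\nabla F_p|\le C$ on a ball of fixed radius. On this ball, pseudo-holomorphy reads $P_\zeta(\nabla F_p)=0$, where
$$P_\zeta(X)=X+J'(F_p(\zeta))\,X\,J(\zeta).$$
By Lemma \ref{lm:chart}, $P_\zeta$ is Lipschitz in $\zeta$, uniformly in $p$. If $X$ has rank one, then $X$ and $J_{st}XJ_{st}$ have orthogonal ranges, so $|P_0X|^2=2|X|^2$ for the Hilbert--Schmidt norm. Hence $|P_\zeta X|^2\ge|X|^2$ on a smaller fixed ball. The Schauder estimate applies with $\mathcal A=P^*P$.
\end{proof}

Let $w=\log\lambda=\vp-\vp'\circ F$, so that
$$\LL w=g-F^*g'.$$
By Proposition \ref{pr:cont}, $w$ is uniformly continuous. Its oscillation $\omega_p$ on $\overline{B_p}$ therefore tends to $0$ as $p\to\partial D$. By Lemma \ref{lm:chart}, there is $\ve>0$, independent of $p$, such that $\ve\LL|\zeta|^2\le g/2$ on $B_p$.

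Let $p^*$ be a maximum point of $w-\ve|\zeta|^2$ on $\overline{B_p}$. Comparison with the value at $p$ gives $\ve|\zeta(p^*)|^2\le\omega_p$. For $p$ near $\partial D$, the point $p^*$ thus lies in $\{|\zeta|<r_1\}$, and the maximum principle yields $\LL w\le g/2$ at $p^*$. This means that $F^*g'\ge g/2$ at $p^*$, so the smallest singular value of $\nabla F_p$ at $\zeta(p^*)$ is at least $c$. By Lemma \ref{lm:schauder}, that of $\nabla F_p(0)$ is at least $c-C\omega_p^{1/4}$. Together with Proposition \ref{pr:schwarz}, this proves that
\begin{equation}\label{eq:bilip}
F^*g'\asymp g\qquad\text{near }\partial D.
\end{equation}

With respect to $|\cdot|^2$, the Hermitian form $g$ has $n-1$ eigenvalues equal to $|\rho|^{-1}$, and one comparable to $|\rho|^{-2}$. Its volume density is thus comparable to $|\rho|^{-n-1}$, and likewise for $g'$. Taking volumes in \eqref{eq:bilip}, we obtain $|\mathrm{Jac}\,F|\asymp\lambda^{n+1}\asymp1$ near $\partial D$. \qed

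\subsection{Proof of Corollary \ref{cor:ext}}
Propositions \ref{pr:dist} and \ref{pr:schwarz} give
$$|dF\,v|^2\le|u|\,g'(dF\,v)\le C|\rho|\,g(v)\le C|v|^2/|\rho|.$$
The H\"older $1/2$-continuity follows by the Hardy--Littlewood lemma.

For higher regularity, extend the structures slightly beyond the closures. We quote two results.
\begin{itemize}
\item (\cite[Section 3.1]{GS2}) A structure of class $\CC^r$ lifts to a structure of class $\CC^{r-1}$ on the cotangent bundle. The lift $\tilde F:\alpha\mapsto\alpha\circ(dF)^{-1}$ of a local biholomorphism is pseudo-holomorphic. The conormal bundle of a strictly pseudoconvex hypersurface, with the zero section removed, is maximal totally real.
\item (\cite[Corollary 1]{BC2}; see \cite[Section 5]{CGS} for the smooth case) Let $N=\{f_1=\dots=f_d=0\}$, with independent $df_j$, and $N'$ be maximal totally real submanifolds of two almost complex manifolds. Suppose that the data are of class $\CC^k$ in the source and $\CC^{k'}$ in the target, where $k,k'>1$ are not integers. A pseudo-holomorphic map on the wedge $W=\{f_1<0,\dots,f_d<0\}$, continuous on $W\cup N$ and sending $N$ into $N'$, is locally of class $\CC^{\min(k-1,k')}$ on $W\cup N$.
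\end{itemize}
Let $N$ and $N'$ be the conormal bundles of $\partial D$ and $\partial D'$, without their zero sections. By Theorem \ref{th:jac}, $\tilde F$ is defined over the points of $D$ near $\partial D$. We have to check its continuity up to $N$ in a wedge.

On $B_p$, the function $\rho/\rho(p)$ lies between $1/2$ and $2$ and is bounded in $\CC^2$ in the chart $\zeta$. The same holds in the target. So Lemma \ref{lm:schauder} bounds $\nabla w$ in $\CC^{1/2}$ on $\{|\zeta|\le r_1\}$. As $\omega_p\to0$, we get $\nabla w(0)\to0$, that is, $|dw|^2=o(1)\,g$ at the boundary. By \eqref{eq:bilip}, $g(dF^{-1}v)\le C|v|^2/\rho^2$. Since $\rho\,dw=\lambda^{-1}F^*d\rho'-d\rho$, we deduce that
\begin{equation}\label{eq:conormal}
dF^{-1}=O(|\rho|^{-1/2}),\qquad d\rho\circ dF^{-1}=\lambda^{-1}d\rho'+o(1).
\end{equation}

Fix $p\in\partial D$ and work near the covector $d\rho_p$. Choose functions $\sigma_1,\dots,\sigma_{2n}$ of class $\CC^{r-1}$ on the cotangent bundle, linear on the fibres, with sum zero and with common kernel $\R\,d\rho$. Put $f_j=\rho+\sigma_j$. On $W$ we have $\rho<0$ and $|\sigma_j|\le2n|\rho|$. So each $\alpha\in W$ is of the form $x\,d\rho+O(|\rho|)$, where $x\,d\rho$ is the orthogonal projection of $\alpha$ on $\R\,d\rho$ and $x$ is close to $1$. By \eqref{eq:conormal},
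$$\tilde F(\alpha)=(x/\lambda)\,d\rho'+o(1).$$
As $F$ and $\lambda$ are continuous on $\overline D$, the map $\tilde F$ extends continuously to $W\cup N$ and sends $N$ into $N'$. The second quoted result, with $k=r-1$ and $k'=r'-1$, shows that it is of class $\CC^s$. Finally, $d\rho$ is a $\CC^{r-1}$ section which maps a neighborhood of $p$ in $\overline D$ into $W\cup N$, and $F$ is the projection of $\tilde F\circ d\rho$ to the base. \qed

\begin{rem}\label{rem:ex}
Theorem 2 of the arXiv version of \cite{BC} states the exponent $\min(r,r')$ when $|r-r'|\ge1$. This is ruled out by an example of the kind used by Khurumov to show that half a derivative can be lost (see \cite{Fo}). In $\C^2$, let
$$\rho=|z|^2-2\Re z_1,\qquad D=\{\rho<0\},\qquad F(z)=(z_1,\,z_2+z_1^{9/4}).$$
Then $D'=F(D)$ has the strictly plurisubharmonic defining function
$$\rho'=\rho\circ F^{-1}=\rho-2\Re\big(\bar z_2z_1^{9/4}\big)+|z_1|^{9/2}.$$
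On $D'$ we have $|z_2|\le C|z_1|^{1/2}$ and $|z_1|\ge\mathrm{dist}(z,\partial D')$. So the third derivatives of $\rho'$ are $O(\mathrm{dist}(z,\partial D')^{-1/4})$, and $\rho'\in\CC^{11/4}(\overline{D'})$ by the Hardy--Littlewood lemma. Here $r$ is arbitrary and $r'=11/4$, but $F\notin\CC^s(\overline D)$ for $s>9/4$.
\end{rem}

\end{document}
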